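\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Crystal flex spanning sets and an orbit count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Badri, Kitson and Power on symmetric
free spanning sets for the flex space of a crystal framework. The periodicity
of the spanning flexes and the presence of band-limited flexes are read off
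from one counting identity, which uses only translations. It is also shown that
the description of the bounded flexes by bounded coefficients requires a
normalisation, and the exact condition is determined.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
The zero energy modes of a crystal are modelled by the infinitesimal flexes of
a periodic bar-joint framework $\C$ in $\bR^d$ (Giddy et al \cite{gid}, Power
\cite{pow-poly}). In familiar cases, such as the grid, kagome and honeycomb
frameworks, every flex can be written as a sum
\[
u=\sum_{n=1}^\infty \alpha_nf_n
\]
in which each $f_n$ is a flex confined to a line or a cell of the structure and
each joint is moved by only finitely many of the $f_n$. Badri, Kitson and Power
\cite{bkp} introduced \emph{crystal flex spanning sets} to describe such
expansions when they respect the space group. Their main theorem
\cite[Theorem 4.4]{bkp} concerns frameworks with an infinite dimensional flex
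space and has three parts. Each $f_n$ is finitely supported or factor periodic.
Some $f_n$ is \emph{band-limited}, that is, supported within a bounded distance
of a proper subspace. Finally, under further hypotheses, $u$ is bounded
precisely when its coefficients are.

We give a short proof, in Lemma \ref{l:count} and Theorems \ref{t:band} and
\ref{t:bounded}, and state the result for frameworks as Theorem \ref{t:main}.
For the first two parts we count in two ways, up to translation, the pairs
consisting of a joint and a flex $f_n$ which moves it. For the third part we
scale each $f_n$ to have supremum norm $1$, after which only finitely many
local coordinate norms occur. The proof in \cite{bkp} passes through nine
auxiliary results (Lemmas 3.2, 3.4, 3.6, 3.8, 3.9, 3.12 and 4.2 and Theorems
3.11 and 3.13), and three of its steps are no longer needed. These are the
transfer of finite generation from the space group to a lattice, the separate
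analysis of finite and infinite supports, and the use of periodicity
multifactors to control bounded flexes. The shorter argument also proves more.
Finite generation is a consequence rather than a hypothesis, all but finitely
many of the $f_n$ are band-limited, and finitely supported flexes are allowed
in the third part.

Two points in the statement in \cite{bkp} need attention. (All references are
to the arXiv version.) The third part is false as printed, since its hypotheses
allow $\|f_n\|_\infty$ to tend to zero. We prove a weighted form, and deduce
that under the printed hypotheses the printed conclusion holds if and only if
$\inf_n\|f_n\|_\infty>0$. Also, the term ``local geometric flex'' in the second
part must refer to the rank of the whole lattice of geometric directions, as it
does in the proofs in \cite{bkp}. Examples \ref{e:scale} and \ref{e:local} show
that neither adjustment can be avoided.

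We know of no other proof of the theorem. The related papers of Kastis and
Power \cite{kas-pow} and Power \cite{pow-par} treat spectral synthesis for flex
spaces and free bases for parallelogram frameworks. The ingredients used here
have precedents. Our count sharpens the pigeonhole argument of
\cite[Lemma 3.9]{bkp}, and the local coordinate norms come from the proof of
\cite[Theorem 3.13]{bkp}. Counting orbits of incident pairs is a standard
device, and Lemma \ref{l:count} is an exact discrete form of the principle that
a locally finite invariant family of flats, for a proper cocompact action, has
finitely many orbits and cocompact stabilisers. See Hruska and Kleiner
\cite[Lemma 3.1.2]{hru-kle}, who credit the periodicity of flats to Ballmann
and Brin and to Wise. No result from these sources is assumed.

Section \ref{s:free} fixes terminology, and Section \ref{s:lattice} contains
the argument, for vector-valued maps on a multilattice. In Section
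\ref{s:crystal} we apply it to crystal frameworks and add an extension to
arbitrary invariant free bases. Section \ref{s:examples} tests the hypotheses
on the grid framework.

\section{Free spanning sets}\label{s:free}
Throughout, $\bK$ is $\bR$ or $\bC$, $X$ is a finite dimensional normed space
over $\bK$, and $X^A$ is the space of all maps from a countable set $A$ to $X$.
For $f\in X^A$ put $\supp(f)=\{a:f(a)\neq0\}$ and
$\|f\|_\infty=\sup_a\|f(a)\|$, and call $f$ \emph{bounded} if
$\|f\|_\infty<\infty$.

A set $S\subset X^A\setminus\{0\}$ is \emph{locally finite} if
\[
S_a=\{f\in S:f(a)\neq0\}
\]
is finite for each $a\in A$. (In \cite{bkp} an enumeration of $S$ is then said
to tend to zero strictly.) In this case $\sum_{f\in S}\alpha_ff$ is defined
pointwise for every choice of scalars $\alpha_f$.

\begin{defn}
Let $S\subset X^A\setminus\{0\}$ be locally finite and let $W$ be a subspace of
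$X^A$ containing $S$.
\begin{enumerate}[(a)]
\item $S$ is a \emph{free spanning set} for $W$ if every element of $W$ has the
form $\sum_{f\in S}\alpha_ff$. It is a \emph{free basis} if, in addition, the
coefficients are unique.
\item $S$ has the \emph{local basis property} if, for each $a\in A$, the
indexed family $(f(a))_{f\in S_a}$ is a basis of $X$.
\end{enumerate}
\end{defn}

The local basis property makes coefficients unique, since $\alpha_f$ is a
coordinate of the value of the sum at any point of $\supp(f)$.

\section{Lattice actions and the orbit count}\label{s:lattice}
Let $L$ be a lattice of rank $d$ in $\bR^d$ and let $A=F+L$, where $F$ is a
finite set whose points are distinct modulo $L$. For $b\in L$ and $f\in X^A$
put $(T_bf)(a)=f(a-b)$. The \emph{lattice of geometric directions} of a nonzero
map $f$ is the stabiliser of the line $\bK f$,
\[
L_f=\{b\in L:T_bf\in\bK f\}.
\]
Note that $\supp(f)$ is a union of cosets of $L_f$. We write $\supp(f)/L_f$ for
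the set of these cosets.

\begin{defn}
\begin{enumerate}[(a)]
\item A map $f\in X^A$ is \emph{band-limited} if $\supp(f)$ lies within a
bounded distance of a proper linear subspace of $\bR^d$.
\item A set $S\subset X^A\setminus\{0\}$ is \emph{$L$-invariant} if, whenever
$f\in S$ and $b\in L$, we have $T_bf=\lambda g$ for some $g\in S$ and
$\lambda\in\bK$.
\end{enumerate}
\end{defn}

For the rest of this section $S$ is locally finite and $L$-invariant. Thus $L$
permutes the lines $\bK f$ with $f\in S$. Choose $R\subset S$ to represent the
orbits of these lines, with one element for each orbit.

\begin{lem}\label{l:count}
We have
\begin{equation}\label{e:count}
\sum_{f\in R}\bigl|\supp(f)/L_f\bigr|
=\sum_{a\in F}\bigl|\{\bK f:f\in S_a\}\bigr|<\infty .
\end{equation}
In particular $R$ is finite, and the support of each $f\in S$ is a finite union
of cosets of $L_f$.
\end{lem}

\begin{proof}
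Let $L$ act on the pairs $(a,\bK f)$, where $f\in S$ and $f(a)\neq0$, by
\[
b\cdot(a,\bK f)=(a+b,\bK T_bf).
\]
Each orbit contains exactly one pair with $a\in F$, so the second sum is the
number of orbits. Each orbit also contains pairs $(a,\bK f)$ for exactly one
$f\in R$, and $(a,\bK f)$ and $(a',\bK f)$ lie in the same orbit if and only if
$a'-a\in L_f$. So the first sum is the number of orbits too. The last assertion
follows because every term of the first sum is at least $1$ and $R$ may be
chosen to contain any given $f\in S$.
\end{proof}

\begin{thm}\label{t:band}
An element $f$ of $S$ is finitely supported if and only if $L_f=\{0\}$, and is
band-limited if and only if $\rank L_f<d$. All but finitely many elements of
$S$ are band-limited.
\end{thm}

\begin{proof}
By Lemma \ref{l:count}, $\supp(f)=E+L_f$ with $E$ finite and nonempty. This set
is finite exactly when $L_f=\{0\}$. If $\rank L_f<d$ it lies within a bounded
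distance of the span of $L_f$. If $\rank L_f=d$ then any proper subspace omits
some $b\in L_f$, and for $a\in E$ the distance from the support point $a+nb$ to
that subspace tends to infinity with $n$.

If $\rank L_f=d$ then $L/L_f$ is finite, and hence so is the orbit of $\bK f$.
There are finitely many orbits, so there are only finitely many such lines.
Each line contains only finitely many elements of $S$, since these have a
common nonempty support.
\end{proof}

\begin{thm}\label{t:bounded}
Suppose that $S$ has the local basis property and that each of its elements is
bounded. Then there are constants $c,C>0$ such that every sum
$u=\sum_{f\in S}\alpha_ff$ satisfies
\[
c\,\sup_{f\in S}|\alpha_f|\,\|f\|_\infty\ \le\ \|u\|_\infty\ \le\
C\,\sup_{f\in S}|\alpha_f|\,\|f\|_\infty ,
\]
where the value $\infty$ is allowed.
\end{thm}

\begin{proof}
The statement is unaffected by rescaling the elements of $S$, so assume that
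$\|f\|_\infty=1$ for all $f\in S$. Translations preserve the supremum norm, and
so $|\lambda|=1$ in every relation $T_bf=\lambda g$ with $f,g\in S$.

For $x\in X$ let $\|x\|_a$ be the largest modulus of a coordinate of $x$ in the
basis $(f(a))_{f\in S_a}$. The relation $T_bf=\lambda g$ gives
$f(a)=\lambda g(a+b)$. Thus the bases at $a$ and $a+b$ agree up to order and
unimodular factors, and $\|\cdot\|_{a+b}=\|\cdot\|_a$. So there are only
finitely many of these norms on $X$, and
$c\|x\|_a\le\|x\|\le C\|x\|_a$ with $c,C>0$ independent of $a$. Put $x=u(a)$,
for which $\|x\|_a=\max_{f\in S_a}|\alpha_f|$, and take the supremum over $a$.
\end{proof}

\section{Crystal flex spanning sets}\label{s:crystal}
A \emph{crystal framework} $\C$ in $\bR^d$ consists of a set $A\subset\bR^d$ of
joints and a set of bars, each joining two joints, such that both sets are
invariant under a rank $d$ lattice $L$ and have finitely many $L$-orbits. Any
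such $L$ is a \emph{periodic structure} for $\C$. Take $X=\bK^d$. A map
$u\in X^A$ is an \emph{infinitesimal flex} if
\[
\langle a-a',u(a)-u(a')\rangle=0\quad\mbox{for each bar }aa'.
\]
The flexes form a space $\F(\C;\bK)$, and the bounded flexes form a subspace
$\F_\infty(\C;\bK)$. Each equation involves just two joints, so every sum over
a locally finite set of flexes is a flex.

The \emph{space group} of $\C$ is the group of isometries preserving the joints
and the bars. An element $T$ with linear part $Q$ acts on flexes by
$u\mapsto Q\circ u\circ T^{-1}$. In \cite{bkp} a \emph{crystal flex spanning
set} is a free spanning set for $\F(\C;\bK)$ which, up to scalar multiples, is
invariant under this action and has finitely many orbits. Such a set is
$L$-invariant for every periodic structure $L$, and this is the only symmetry
that we use.

\begin{defn}\label{d:geometric}
A nonzero flex $f$ is a \emph{geometric flex} if $L_f\neq\{0\}$, and a
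\emph{local geometric flex} if $0<\rank L_f<d$.
\end{defn}

A geometric flex is \emph{factor periodic} on $L_f$ in the sense of
\cite{bkp}. Indeed, if $b_1,\dots,b_r$ is a basis of $L_f$ then
$T_{b_i}f=\omega_if$ for nonzero scalars $\omega_i$, and so
$T_bf=\omega_1^{k_1}\cdots\omega_r^{k_r}f$ for $b=\sum_ik_ib_i\in L_f$.

\begin{thm}\label{t:main}
Let $\C$ be a crystal framework in $\bR^d$, with periodic structure $L$, for
which $\F(\C;\bK)$ is infinite dimensional. Let $S=\{f_n:n\in\bN\}$ be a
crystal flex spanning set or, more generally, any $L$-invariant free spanning
set for $\F(\C;\bK)$.
\begin{enumerate}[(i)]
\item Each element of $S$ is finitely supported or is a geometric flex.
\item $S$ contains a band-limited flex, and in fact all but finitely many of
its elements are band-limited. An element of $S$ is band-limited if and only if
it is finitely supported or is a local geometric flex.
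\item If each $f_n$ is bounded and $S$ has the local basis property, then
\begin{equation}\label{e:weighted}
\F_\infty(\C;\bK)=\Bigl\{\sum_n\alpha_nf_n:
\sup_n|\alpha_n|\,\|f_n\|_\infty<\infty\Bigr\}.
\end{equation}
If also $\sup_n\|f_n\|_\infty<\infty$, then
\begin{equation}\label{e:plain}
\F_\infty(\C;\bK)=\Bigl\{\sum_n\alpha_nf_n:(\alpha_n)\in\ell^\infty(\bN)\Bigr\}
\end{equation}
holds if and only if $\inf_n\|f_n\|_\infty>0$.
\end{enumerate}
\end{thm}

\begin{proof}
The set $S$ is infinite, so (i) and (ii) are contained in Theorem \ref{t:band}.
The flexes are exactly the sums $\sum_n\alpha_nf_n$, so Theorem \ref{t:bounded}
gives \eqref{e:weighted}. This is the same as \eqref{e:plain} when the norms
$\|f_n\|_\infty$ lie between two positive constants. If their infimum is zero
then $\sum_nf_n/\|f_n\|_\infty$ is a bounded flex, by \eqref{e:weighted}, whose
unique coefficient sequence is unbounded.
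\end{proof}

\begin{rem}
For a crystal flex spanning set the theorem applies to every periodic
structure. Since finite support and band-limitedness do not refer to $L$, the
choice of $L$ in Definition \ref{d:geometric} is immaterial for elements of
$S$. Also, by Lemma \ref{l:count}, the finiteness requirement in the definition
of a crystal flex spanning set is redundant.
\end{rem}

\begin{rem}
In \cite[Theorem 4.4(iii)]{bkp} the equality \eqref{e:plain} is asserted
without a lower bound on the norms. The proof there takes the scalars $\lambda$
in the relations $T_bf=\lambda g$ to be unimodular. When this is so, Lemma
\ref{l:count} shows that $\|f_n\|_\infty$ takes finitely many values, and so
\eqref{e:plain} follows from Theorem \ref{t:main}.
\end{rem}

\subsection{Free bases}
The following supplement is not needed for Theorem \ref{t:main}. Its duality
step is familiar from the construction of compactly supported dual functionals
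for shift-invariant spaces (Ben-Artzi and Ron \cite{ben-ron}).

\begin{prop}\label{p:basis}
Theorem \ref{t:main}(iii) remains true if the local basis property is replaced
by the weaker assumption that $S$ is a free basis.
\end{prop}

\begin{proof}
It suffices to prove \eqref{e:weighted}, and we may assume that
$\|f_n\|_\infty=1$ for all $n$. No two of the $f_n$ are proportional, so each
$T_b$ permutes them up to unimodular scalars. Thus $|S_a|$ depends only on $a$
modulo $L$, and $u=\sum_n\alpha_nf_n$ satisfies
$\|u\|_\infty\le\max_{a\in F}|S_a|\cdot\sup_n|\alpha_n|$.

For the converse consider the sequences $(f_n(a)_j)_{n\in\bN}$, where $a\in A$
and $j$ indexes a coordinate of $\bK^d$. They span the space of finitely
nonzero sequences, because a linear functional which annihilates them all is
given by a sequence $(\beta_n)$ with $\sum_n\beta_nf_n=0$, and so is zero.
Expressing the $m$th unit sequence in terms of them shows that $\alpha_m$ is a
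fixed finite linear combination of the numbers $u(a)_j$. Hence
$|\alpha_m|\le C_m\|u\|_\infty$ for all flexes $u$. Let $C$ be the largest
$C_m$ with $f_m$ in the finite set $R$. Given $n$, choose $b$ with
$T_bf_n=\lambda f_m$ and $f_m\in R$. The $m$th coefficient of $T_bu$ is
$\lambda\alpha_n$, and so $|\alpha_n|\le C\|T_bu\|_\infty=C\|u\|_\infty$.
\end{proof}

\section{Examples}\label{s:examples}
The grid framework $\C_{\bZ^2}$ has joints $\bZ^2$ and bars between nearest
neighbours. Let $u_n$ equal $(1,0)$ on the row $y=n$, let $v_n$ equal $(0,1)$
on the column $x=n$, and let both vanish elsewhere. The flex equations say that
the first component of a flex is constant on rows and the second is constant on
columns. Thus, as noted in \cite{bkp}, $B=\{u_n,v_n:n\in\bZ\}$ is a crystal
flex spanning set. It has the local basis property, and for $L=\bZ^2$ the
identity \eqref{e:count} reads $1+1=2$.

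\begin{eg}\label{e:scale}
Replace $u_n$ and $v_n$ by $u_n/(1+|n|)$ and $v_n/(1+|n|)$. The result is a
uniformly bounded crystal flex spanning set with the local basis property and
no finitely supported element, so it satisfies every hypothesis of
\cite[Theorem 4.4(iii)]{bkp}. However, the bounded flex $\sum_nu_n$ now has the
coefficients $1+|n|$, and \eqref{e:plain} fails.
\end{eg}

\begin{eg}\label{e:local}
Adjoin to $B$ the translation flexes $\sum_nu_n$ and $\sum_nv_n$. This gives
another crystal flex spanning set. The two new flexes are periodic on the rank
one lattice $\bZ(1,0)$ and are not band-limited. So the equivalence in Theorem
\ref{t:main}(ii) would be false if ``local geometric'' meant factor periodic on
\emph{some} sublattice of lower rank. This example also shows that exceptional
elements can occur in (ii).
\end{eg}

\begin{eg}
The flexes $u_n+u_{n+1}$ and $v_n+v_{n+1}$, for $n\in\bZ$, form a crystal flex
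spanning set whose elements all have norm $1$. In any expansion of the bounded
flex $\sum_n(-1)^nu_n$ the coefficients of the flexes $u_n+u_{n+1}$ satisfy
$\alpha_n+\alpha_{n-1}=(-1)^n$, and so $(-1)^n\alpha_n=\alpha_0+n$. Thus the
basis hypothesis in Proposition \ref{p:basis} cannot be dropped. The nonzero
velocities at each joint form the set $\{(1,0),(0,1)\}$, so the local basis
property must be understood, as above, for indexed families.
\end{eg}

\begin{eg}
Add to $\C_{\bZ^2}$ the joints $(i+\frac12,j+\frac12)$, each with bars to
$(i,j)$ and $(i+1,j)$. Every flex of the grid extends uniquely, and $B$ extends
to a $\bZ^2$-invariant free basis of bounded flexes. The three flexes $u_j$,
$v_i$ and $v_{i+1}$ all move the joint $(i+\frac12,j+\frac12)$. So the local
basis property fails, while Proposition \ref{p:basis} still gives
\eqref{e:plain}.
\end{eg}

\end{document}
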